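\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\nb}{\mathrm{N}}
\newcommand{\es}{\varnothing}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\tikzset{b/.style={circle,draw,fill=black,inner sep=0pt,minimum size=4pt},
         w/.style={circle,draw,fill=white,inner sep=0pt,minimum size=4pt}}

\title{Counting weighted independent sets\\ by a direct reduction to the permanent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dyer, Jerrum, M\"uller and Vu\v{s}kovi\'c (2021) showed that the total weight of the independent sets of a (fork,\,odd hole)-free graph can be approximated in polynomial time, for arbitrary vertex weights. Their reduction to the permanent rests on the structure theory of claw-free perfect graphs, and on a list of the minimal prime extensions of the claw. We give a short proof which needs neither. A (claw,\,odd hole)-free graph is converted directly into an equivalent matching problem, and forks are handled by one argument about a minimal module. Apart from textbook facts, we assume only the permanent algorithm of Jerrum, Sinclair and Vigoda (2004).
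\end{abstract}

\section{Introduction}\label{sec:intro}

The matchings of a graph are the independent sets of its line graph.\footnote{Terminology and notation are collected in Section~\ref{sec:prelim}.} So the permanent algorithm of Jerrum, Sinclair and Vigoda~\cite{JSV} approximately counts weighted independent sets in line graphs of bipartite graphs. These graphs have no claw and no odd hole. Dyer, Jerrum, M\"uller and Vu\v{s}kovi\'c~\cite{DJMV} proved that these two properties suffice, and that the claw may even be replaced by the fork (see Fig.~\ref{fig:small}). Writing $W(G)$ for the total weight of the independent sets of $G$, and $W_k(G)$ for that of the sets of size $k$, their results are as follows.

\begin{thm}[Dyer, Jerrum, M\"uller and Vu\v{s}kovi\'c]\label{thm:main}
For (fork,\,odd hole)-free graphs $G$, with non-negative rational vertex weights given in binary, there is an FPRAS for $W(G)$ and an FPRAS for $W_{\alpha(G)}(G)$. For (claw,\,odd hole)-free graphs there is also an FPRAS for $W_k(G)$, where $k$ is part of the input.
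\end{thm}

The proof in~\cite{DJMV} draws on a good deal of structural graph theory. In the claw-free case it passes to perfect graphs, using a lemma of Ben Rebea and the Strong Perfect Graph Theorem~\cite{CRST}. It then decomposes by clique cutsets, and applies the theorems of Chv\'atal and Sbihi~\cite{ChSb} and Maffray and Reed~\cite{MaRe} to the atoms. The fork-free case uses the five minimal prime fork-free extensions of the claw~\cite{BHV,LozMil}, and a lemma of Lozin and Milani\v{c}~\cite{LozMil} on how vertices attach to them. We know of no other proof. An FPRAS for perfect matchings in general graphs has recently been given~\cite{OpenAI,LiuMeng}, but this does not address the passage from independent sets to matchings, and we make no use of it.

Here we prove Theorem~\ref{thm:main} without any of these structural results. In Section~\ref{sec:claw} we cut a (claw,\,odd hole)-free graph along the cliques which contain the triangle of a \emph{net}. Each resulting piece meets at most two of these cliques, and is described by four numbers which can be computed exactly. A two-line factorisation turns these numbers into edge weights for a matching problem. We never need to know what the pieces look like, and perfection plays no part. In Section~\ref{sec:fork} we give a direct proof of the one fact about fork-free graphs that is needed, and finish with a single recursion.

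Several of the ideas have been used before. Cliques containing the triangle of a net were studied by Lov\'asz and Plummer~\cite[\S12.4]{LovPlu}. For the maximum weight independent set problem, Faenza, Oriolo and Stauffer~\cite{FOS} and Nobili and Sassano~\cite{NobSas} cut along such cliques to obtain net-free strips, which they replace by gadgets. This is the closest earlier work to Section~\ref{sec:claw}, and Lemmas~\ref{lem:netclique} and~\ref{lem:two} are variants of results there. Auxiliary vertices like our markers also appear in~\cite{NobSas}. We add them before cutting, and this allows a one-paragraph minimality argument to replace the analysis of the ``ungluing'' operation in those papers. From~\cite{DJMV} we keep the idea of weighted gadgets, reweighting at a cutset, the padding of a matrix to count matchings of given size, and the overall plan of Section~\ref{sec:fork}, which goes back to~\cite{LozMil}. Our contribution is the short route to the decomposition, the factorisation with its parity argument (Section~\ref{sec:gadgets}), and the proof of Lemma~\ref{lem:fork}. Other sources are noted where they are used. All the lemmas are proved in full.

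\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=0.7]
\node[b] (c) at (0,1) {}; \node[b] (p) at (-1,0) {}; \node[b] (q) at (1,0) {}; \node[b] (r) at (0,2.2) {};
\draw (p)--(c)--(q) (c)--(r); \node at (0,-0.8) {claw};
\end{tikzpicture}\hspace{2cm}
\begin{tikzpicture}[scale=0.7]
\node[b] (c) at (0,1) {}; \node[b] (p) at (-1,0) {}; \node[b] (q) at (-1,2) {};
\node[b] (r) at (1.2,1) {}; \node[b] (s) at (2.4,1) {};
\draw (p)--(c)--(q) (c)--(r)--(s); \node at (0.7,-0.8) {fork};
\end{tikzpicture}\hspace{2cm}
\begin{tikzpicture}[scale=0.7,font=\small]
\node[b,label=below:$a_1$] (a1) at (-0.6,0.6) {}; \node[b,label=below:$a_2$] (a2) at (0.6,0.6) {};
\node[b,label=right:$a_3$] (a3) at (0,1.5) {};
\node[b,label=left:$b_1$] (b1) at (-1.6,0.1) {}; \node[b,label=right:$b_2$] (b2) at (1.6,0.1) {};
\node[b,label=right:$b_3$] (b3) at (0,2.4) {};
\draw (a1)--(a2)--(a3)--(a1) (a1)--(b1) (a2)--(b2) (a3)--(b3);
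\node[font=\normalsize] at (0,-0.8) {net};
\end{tikzpicture}
\caption{Claw, fork and net}\label{fig:small}
\end{figure}

\subsection{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be a simple graph with $n$ vertices. We write $\nb(v)$ and $\nb[v]$ for the open and closed neighbourhoods of $v$, $G[U]$ for the subgraph induced by $U$, and $G\sm U$ for $G[V\sm U]$. We say that $G$ \emph{contains} $F$ if $F$ is isomorphic to an induced subgraph of $G$, and otherwise that $G$ is \emph{$F$-free}. A \emph{hole} is an induced cycle of length at least four. We write $(p;q,r,s)$ for a claw with centre $p$, and $(p;q,r,st)$ for the fork obtained from it by attaching $t$ to $s$.

Let $\cI(G)$ be the family of independent sets of $G$, including $\es$, and let $\alpha=\alpha(G)$ be the largest size of such a set. Vertices of weight zero can be deleted, so we assume that all weights $w(v)$ are positive. Put
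\[ w(I)=\prod_{v\in I}w(v),\qquad W_k(G)=\sum_{I\in\cI(G),\ |I|=k}w(I),\qquad W(G)=\sum_{k=0}^{\alpha}W_k(G). \]
Multiplying every weight by $\lambda$ gives a weighted graph $\lambda G$, with $W(\lambda G)=\sum_k\lambda^kW_k(G)$. The number $R=\prod_{v}\bigl(1+w(v)+1/w(v)\bigr)$ has polynomial bit size, and
\begin{equation}\label{eq:R}
1/R\le W_k(G)\le W(G)\le R\qquad(0\le k\le\alpha).
\end{equation}

An \emph{$\eps$-estimate} of $x\geq0$ is a number in $[e^{-\eps}x,e^{\eps}x]$. An \emph{FPRAS} is a randomised algorithm which, given $0<\eps\le1$, returns an $\eps$-estimate with probability at least $3/4$, in time polynomial in $1/\eps$ and the bit size of the input.

\begin{thm}[Jerrum, Sinclair and Vigoda~\cite{JSV}]\label{thm:JSV}
There is an FPRAS for the permanent of a square matrix with non-negative rational entries.\qed
\end{thm}

Taking the median of repeated runs makes the failure probability exponentially small. Our algorithms use only polynomially many estimates, so we analyse them assuming that all succeed, and abort any run that exceeds the resulting time bound. We may also assume that a $\delta$-estimate has been rounded to $O(\log(2/\delta))$ significant binary digits. To bound its bit size it is then enough to bound its logarithm.

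\section{Estimating $W(G)$ for (claw,\,odd hole)-free graphs}\label{sec:claw}

We first count exactly in graphs with no net. Then we decompose an arbitrary (claw,\,odd hole)-free graph along its nets, and replace the pieces by gadgets.

\subsection{Computing $W(G)$ in (claw,\,net)-free graphs}

The first lemma is folklore. The second uses the method of Pulleyblank and Shepherd~\cite{PulShe}.

\begin{lemma}\label{lem:leaves}
A connected claw-free graph with three vertices $z_1,z_2,z_3$ of degree one contains a net.
\end{lemma}
\begin{proof}
Let $P$ be a shortest path from $z_1$ to $z_2$; it avoids $z_3$. Take a shortest path from $z_3$ to $P$, and let $x$ be its last vertex outside $P$. The neighbours of $x$ on $P$ are interior vertices of $P$. There are at least two, since a single one would be the centre of a claw. So $x\ne z_3$, and $x$ has a predecessor $y$, which has no neighbour on $P$. As $x$ is not the centre of a claw, its neighbours on $P$ are pairwise adjacent, so they are two consecutive vertices $p,p'$. Then $x,p,p'$ form a net with $y$ and the other neighbours of $p$ and $p'$ on $P$.
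\end{proof}

\begin{lemma}\label{lem:netfree}
If $G$ is (claw,\,net)-free, then $W(G)$ can be computed exactly in polynomial time.
\end{lemma}
\begin{proof}
Since $W$ is multiplicative over components, assume that $G$ is connected. Let $L_i$ be the set of vertices at distance $i$ from a fixed vertex. Suppose that $L_i$ has three independent vertices $z_1,z_2,z_3$. Then $i\ge2$, as $G$ is claw-free. Choose a neighbour $p_j\in L_{i-1}$ of each $z_j$. Since $p_j$ has a neighbour in $L_{i-2}$, it is adjacent to only one of $z_1,z_2,z_3$. So these six vertices and $L_0\cup\dots\cup L_{i-2}$ induce a connected graph with three vertices of degree one, contrary to Lemma~\ref{lem:leaves}.

Thus every independent set $J\subseteq L_i$ has $|J|\le2$. Let $F_i(J)$ be the total weight of the independent sets $I\subseteq L_0\cup\dots\cup L_i$ with $I\cap L_i=J$. Then $F_0(J)=w(J)$, and $F_i(J)=w(J)\sum F_{i-1}(J')$, summed over those $J'\subseteq L_{i-1}$ for which $J\cup J'$ is independent. Summing over the last layer gives $W(G)$, in $O(n^4)$ arithmetic operations altogether.
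\end{proof}

\subsection{Decomposition along nets}\label{sec:decomp}

A clique $K$ is \emph{simplicial} if $\nb(d)\sm K$ is a clique for every $d\in K$. We label nets as in Fig.~\ref{fig:small}.

\begin{lemma}\label{lem:netclique}
For every net in a claw-free graph with no $5$-hole, $K=\nb[a_1]\cap\nb[a_2]\cap\nb[a_3]$ is a simplicial clique.
\end{lemma}
\begin{proof}
For $\{i,j,k\}=\{1,2,3\}$ we have two observations.
\begin{itemize}
\item[(i)] No $d\in K$ is adjacent to both $b_i$ and $b_j$. Otherwise $(d;b_i,b_j,a_k)$ is a claw.
\item[(ii)] If $x\notin K$ is adjacent to $a_i$ and $a_j$, then it is adjacent to $b_i$ and $b_j$. Otherwise $(a_i;x,a_k,b_i)$ or $(a_j;x,a_k,b_j)$ is a claw.
\end{itemize}
By (i), two nonadjacent vertices $x,y\in K$ would both be nonadjacent to some $b_i$, giving a claw $(a_i;x,y,b_i)$. So $K$ is a clique.

Suppose that $d\in K$ has nonadjacent neighbours $x,y\notin K$. Each $a_i$ is adjacent to $x$ or $y$: this is clear if $a_i=d$, and otherwise $(d;x,y,a_i)$ would be a claw. By symmetry, let $x$ be adjacent to $a_1$ and $a_2$, and hence to $b_1$ and $b_2$. Then $a_3$ is adjacent to $y$ and not to $x$. Since $(x;d,b_1,b_2)$ is not a claw, we may assume that $d$ is adjacent to $b_1$. Thus $d\ne a_2,a_3$ and, by (i), $d$ is adjacent to neither $b_2$ nor $b_3$. Now $y$ is not adjacent to $a_2$, or (ii) would give a claw $(y;d,b_2,b_3)$. Since $(d;y,a_2,b_1)$ is not a claw, $y$ is adjacent to $b_1$. But then $x,a_2,a_3,y,b_1$ is a $5$-hole.
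\end{proof}

Let $G=(V,E)$ be (claw,\,odd hole)-free. We enlarge it to a graph $G^+$ by adding vertices called \emph{markers}, whose neighbourhoods we call \emph{hubs}. Begin with $G^+=G$. While $G^+$ contains a net whose triangle lies in no hub, add a marker whose neighbourhood is the clique $K$ given by Lemma~\ref{lem:netclique} for this net in $G^+$.

Such a step creates no hole, since $K$ is a clique, and no claw, since $K$ is simplicial. Moreover $K$ contains no earlier marker: $a_i$ is not a marker because $\nb(a_i)$ is not a clique, and no marker is adjacent to the whole triangle. So the markers are pairwise nonadjacent, and the hubs are cliques of $G$. By claw-freeness each vertex lies in at most two hubs, so the process stops within $2n/3$ steps. At that point,
\begin{equation}\label{eq:sat}
\text{the triangle of every net in $G^+$ lies in a hub.}
\end{equation}
Let $G^-$ be obtained from $G$ by deleting every edge that lies within a hub. The vertex sets of the components of $G^-$ will be called \emph{pieces}.

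\begin{lemma}\label{lem:two}
Every piece meets at most two hubs.
\end{lemma}
\begin{proof}
A vertex lying in two hubs has no neighbour in $V$ outside them, since this would give a claw with the two markers. So it is a piece by itself, and we need only consider a piece whose vertices each lie in at most one hub.

Suppose the lemma fails for this piece. Let $T$ be a minimal subset of it which is connected in $G^-$ and meets at least three hubs. Call $t\in T$ \emph{removable} if $G^-[T\sm\{t\}]$ is connected. By minimality, deleting a removable vertex leaves a set which meets only two hubs, so this vertex is the only vertex of $T$ in its hub. Two leaves of a spanning tree of $G^-[T]$ are removable. Hence $T$ meets exactly three hubs $K_1,K_2,K_3$, and we may assume that $|T\cap K_1|=|T\cap K_2|=1$. Let $t\in T\cap K_3$. Its neighbours in $G^-[T]$ lie outside $K_3$, so they are pairwise adjacent in $G$, or there would be a claw with the marker of $K_3$. No hub contains two of them, so they are pairwise adjacent in $G^-$. Thus $t$ is removable, and $|T\cap K_3|=1$ as well. Now $T$ and the three markers induce a connected subgraph of $G^+$ in which the markers have degree one. By Lemma~\ref{lem:leaves} it contains a net, whose triangle must lie in $T$. This contradicts~\eqref{eq:sat}, since no hub contains two vertices of $T$.
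\end{proof}

\subsection{Replacing pieces by gadgets}\label{sec:gadgets}

For a graph $H$ with edge weights $\omega$, let $Z(H)$ be the sum, over all matchings of $H$, of the product of their edge weights. We now construct $H$ so that $Z(H)$ determines $W(G)$.

Take commuting variables $x_K$, one for each hub, subject to $x_K^2=0$. For a piece $C$, let
\[ f_C=\sum_{I\in\cI(G[C])}w(I)\prod_{K:\,K\cap I\ne\es}x_K . \]
Vertices of different pieces are adjacent in $G$ if and only if they share a hub. So a union of independent sets, one from each piece, is independent if and only if no hub meets two of them. Therefore $W(G)$ is the sum of the coefficients of $\prod_Cf_C$.

Each $f_C$ can be computed in polynomial time. Indeed, let $U$ be the union of the hubs. By Lemma~\ref{lem:two} there are $O(n^2)$ possibilities for $I\cap U$. For each of them, the rest of $I$ is an arbitrary independent set in an induced subgraph of $G\sm U$. This is net-free by~\eqref{eq:sat}, so Lemma~\ref{lem:netfree} applies.

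If $C$ meets the hubs $K,K'$, put $x=x_K$, $y=x_{K'}$, and write $f_C=a_C(1+bx+cy+dxy)$, where $a_C\ge1$. If $C$ meets fewer hubs we do the same, with the missing coefficients zero. Since $x^2=y^2=0$,
\begin{equation}\label{eq:factor}
1+bx+cy+dxy=
\begin{cases}
(1+bx)\,(1+cy)\,\bigl(1+(d-bc)xy\bigr)&\text{if }d\ge bc,\\[3pt]
\bigl(1+\tfrac dc\,x\bigr)\,\bigl(1+(b-\tfrac dc)x+cy\bigr)&\text{if }d<bc,
\end{cases}
\end{equation}
and all the coefficients are non-negative. Give $H$ a vertex for each hub, and add the appropriate gadget of Fig.~\ref{fig:gadget} for each piece. That is, a factor $1+\beta xy$ becomes an edge $KK'$ of weight $\beta$. Every other factor becomes a new vertex, joined to the hubs occurring in that factor, with the coefficients as edge weights. The terms which survive when we expand the product of all the factors are exactly the matchings of $H$. Hence
\begin{equation}\label{eq:exact}
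W(G)=Z(H)\prod_Ca_C .
\end{equation}
We delete edges of weight zero, and merge parallel edges by adding their weights. This does not change $Z(H)$. Note that $H$ has $O(n)$ vertices and edges.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[xscale=1.7,font=\small]
\node[w] (p) at (0,0) {}; \node[b,label=below:$K$] (k) at (1,0) {};
\node[b,label=below:$K'$] (l) at (2,0) {}; \node[w] (q) at (3,0) {};
\draw (p)--node[above]{$b$}(k)--node[above]{$d-bc$}(l)--node[above]{$c$}(q);
\node at (1.5,-1.2) {$d\ge bc$};
\end{tikzpicture}\hspace{2cm}
\begin{tikzpicture}[xscale=1.7,font=\small]
\node[w] (p) at (0,0) {}; \node[b,label=below:$K$] (k) at (1,0) {};
\node[w] (q) at (2,0) {}; \node[b,label=below:$K'$] (l) at (3,0) {};
\draw (p)--node[above]{$d/c$}(k)--node[above]{$b-d/c$}(q)--node[above]{$c$}(l);
\node at (1.5,-1.2) {$d<bc$};
\end{tikzpicture}
\caption{The two gadgets, with new vertices shown white}\label{fig:gadget}
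\end{figure}

The gadget joins $K$ to $K'$ by a path of length one if $d>bc$, by a path of length two if $d<bc$, and not at all if $d=bc$. We show that $G[C]$ has a path of the corresponding parity, by the familiar device of switching a component of the union of two independent sets (compare~\cite{HeiLie,Bencs}).

\begin{lemma}\label{lem:parity}
$H$ has no odd cycle of length five or more, whether induced or not.
\end{lemma}
\begin{proof}
Let the piece $C$ meet $K$ and $K'$. A \emph{link} is an induced path in $G[C]$, possibly a single vertex, which meets $K$ in exactly its first vertex and $K'$ in exactly its last. We claim that there is a link with an odd number of vertices if $d>bc$, and one with an even number if $d<bc$.

Give each pair $(I,J)$ of independent sets of $G[C]$ the weight $w(I)w(J)$. Say that it has \emph{type~1} if $I$ meets both hubs and $J$ meets neither, and \emph{type~2} if $I$ meets only $K$ and $J$ meets only $K'$. The two types have total weights $a_C^2d$ and $a_C^2bc$. In either case, $I\cup J$ has a unique vertex $s$ in $K$ and a unique vertex $t$ in $K'$. If $s$ and $t$ lie in different components of $G[I\cup J]$, exchange $I$ and $J$ on the component of $t$. This involution preserves the weight and changes the type. So, if one type has greater total weight, it includes a pair for which $s$ and $t$ lie in the same component. A shortest path from $s$ to $t$ in $G[I\cup J]$ is then a link. It alternates between $I$ and $J$, so its number of vertices is odd for type~1 and even for type~2. This proves the claim.

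Now take an odd cycle in $H$ of length at least five. It passes through hubs $K_1,\dots,K_r$ in cyclic order, where $r\ge3$. Its segment from $K_i$ to $K_{i+1}$ has length $\ell_i\in\{1,2\}$, and comes from a piece $C_i$ which meets these two hubs and no others. In particular, these pieces are distinct. By the claim, $C_i$ has a link $P_i$ from $K_i$ to $K_{i+1}$ whose number of vertices has the parity of $\ell_i$, and so is at least $\ell_i$. Vertices of different links are adjacent only when they share a hub. So the edges between the links are exactly those joining the last vertex of each $P_i$ to the first vertex of $P_{i+1}$. Thus the links form an odd hole in $G$, a contradiction.
\end{proof}

\subsection{Reduction to the permanent}\label{sec:permanent}

Only triangles prevent $H$ from being bipartite. Such graphs were described by Trotter~\cite{Trotter} and Maffray~\cite{Maffray}, and the little that we need is easily proved.

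\begin{lemma}\label{lem:matchings}
There is an FPRAS for $Z(H)$ in graphs with positive rational edge weights and no odd cycle of length five or more.
\end{lemma}
\begin{proof}
Give each vertex $v$ a weight $\mu(v)>0$, initially $1$, and let the weight of a matching include a factor $\mu(v)$ for each uncovered vertex $v$. First we show how to estimate $Z(B)$ and $Z(B\sm\{v\})$ when $B$ is a block of $H$, that is, a bridge or a maximal 2-connected subgraph.

Suppose that $B$ is not bipartite, so it has a triangle $T$. If some edge of $B$ were disjoint from $T$, Menger's theorem would extend it to a path of length at least three meeting $T$ in exactly its two ends. Closing this path with one or two edges of $T$ would give an odd cycle of length at least five. So every edge of $B$ meets $T$. Thus matchings of $B$ have at most three edges, and we can list them all.

For a bipartite graph, we reduce to $\mu=1$ by dividing each $\omega(uv)$ by $\mu(u)\mu(v)$ and taking out the factor $\prod_v\mu(v)$. Let $A$ be the resulting $n_1\times n_2$ matrix of edge weights. The matchings of size $k$ have total weight
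\[ \frac1{(n_1-k)!\,(n_2-k)!}\ \operatorname{per}\begin{pmatrix}A&\mathbf 1_{n_1\times(n_1-k)}\\ \mathbf 1_{(n_2-k)\times n_2}&0\end{pmatrix}, \]
where $\mathbf 1$ denotes an all-ones matrix. We apply Theorem~\ref{thm:JSV} and sum over $k$.

Now, while $H$ has an edge, it has a block $B$ with a vertex $v$ such that no other vertex of $B$ has a neighbour outside $B$. Let $H'$ be obtained by deleting those other vertices. Then
\[ Z(H)=p\,Z(B)+q\,Z(B\sm\{v\}), \]
where $p=Z(H'\sm\{v\})$ and $q$ is the total weight of the matchings of $H'$ which cover $v$. Find $\delta$-estimates $r$ of $Z(B)$ and $s$ of $Z(B\sm\{v\})$, and reset $\mu(v)$ to $r/s$. Then $s\,Z(H')=pr+qs$ is a $\delta$-estimate of $Z(H)$, so we record the factor $s$ and continue with $H'$. If $H$ had $N$ vertices at the start, then after at most $N$ steps no edge remains, and $Z=\prod_v\mu(v)$. So $\delta=\eps/N$ gives an $\eps$-estimate.

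Finally, the exact ratio $Z(B)/Z(B\sm\{v\})$ lies between $\mu(v)$ and $\mu(v)+\sum_{uv\in E(B)}\omega(uv)/\mu(u)$, and $r/s$ is a $2\delta$-estimate of it. So the vertex weights stay between $e^{-2}$ and $e^4\bigl(1+\sum_{uv}\omega(uv)\bigr)$, the sum being over the original edges. Hence they have polynomial bit size.
\end{proof}

Combining \eqref{eq:exact} with Lemmas~\ref{lem:parity} and~\ref{lem:matchings}, we have

\begin{corollary}\label{cor:claw}
There is an FPRAS for $W(G)$ in (claw,\,odd hole)-free graphs.\qed
\end{corollary}

\subsection{Estimating $W_k(G)$}\label{sec:Wk}

As indicated in~\cite{DJMV}, we can pass from $W$ to $W_k$ by the method of~\cite{JS,DGM}. We include the details, beginning with the log-concavity inequality $W_{k-1}W_{k+1}\le W_k^2$, due to Hamidoune~\cite{Ham} for unit weights.

Group the pairs $(I,J)$ of independent sets with $|I|+|J|=2k$ according to $I\cup J$ and $I\cap J$. The weight $w(I)w(J)$ is constant on each group. The symmetric difference induces a claw-free bipartite graph, whose components are therefore paths and even cycles. Suppose that $2m$ of them have an odd number of vertices, and that there are $c$ others. Then the group has $2^c\binom{2m}{m-1}$ pairs with $|I|=k-1$, and $2^c\binom{2m}{m}$ with $|I|=k$. The inequality follows.

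Let $1\le k\le\alpha$ and $p(\lambda)=\lambda^kW_k(G)/W(\lambda G)$. By log-concavity, the term of degree $k$ in $W(\lambda G)$ is a largest term when $\lambda=W_{k-1}/W_k$. So, by~\eqref{eq:R}, $p(\lambda)\ge1/(e(n+1))$ for one of the polynomially many powers $\lambda$ of $1+1/n$ in $[R^{-2},2R^2]$.

Now $p(\lambda)$ is the probability that $|I|=k$ when $I$ is drawn with probability proportional to $\lambda^{|I|}w(I)$. We can draw $I$ one vertex at a time~\cite{JVV}: include $v$ with probability $\lambda w(v)W(\lambda(G\sm\nb[v]))/W(\lambda G)$, and continue in $G\sm\nb[v]$ or $G\sm\{v\}$ accordingly. With $\delta$-estimates from Corollary~\ref{cor:claw}, the error in total variation is $O(n\delta)$. So, in polynomial time, we obtain sample frequencies within $\eps/(30(n+1))$ of $p(\lambda)$ for all the above $\lambda$. The largest frequency has relative error at most $\eps/9$. Multiplying it by an $(\eps/2)$-estimate of the corresponding $W(\lambda G)/\lambda^k$ gives an $\eps$-estimate of $W_k(G)$. If $k>\alpha$ all the frequencies are zero, so the answer is again correct, and of course $W_0(G)=1$.

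\section{Estimating $W(G)$ for (fork,\,odd hole)-free graphs}\label{sec:fork}

We now reduce the fork-free case to Corollary~\ref{cor:claw}, by contracting modules and branching on a vertex.

\subsection{Modules in fork-free graphs}

A vertex $u\notin M$ \emph{distinguishes} $M\subseteq V$ if it has both a neighbour and a non-neighbour in $M$. If no vertex does so, $M$ is a \emph{module}. It is \emph{nontrivial} if $2\le|M|<n$, and $G$ is \emph{prime} if it has no nontrivial module. If $M$ is a module of $G$, then every module of $G[M]$ is a module of $G$, and $M\cap U$ is a module of $G[U]$ for any $U\subseteq V$. The smallest module containing two given vertices is found by repeatedly adding distinguishing vertices. So we can find a nontrivial module, if there is one, in polynomial time.

The next statement is \cite[Thm.\,4]{DJMV}, which strengthens a result of~\cite{LozMil}. The last fork in our proof occurs also in~\cite{DJMV}. In place of the list of prime extensions we use a shortest path to the claw; for a similar step in a colouring problem, see~\cite{XuZhuang}.

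\begin{lemma}\label{lem:fork}
Let $v$ be a vertex of a prime fork-free graph $G$. Then every prime induced subgraph $P$ of $G\sm\nb[v]$ is claw-free.
\end{lemma}
\begin{proof}
Suppose that $P$ contains a claw $Q$ with centre $c$. Being prime, $P$ is then connected. Let $M$ be a minimal module of $G\sm\nb[v]$ containing $V(P)$. The components of $G[M]$ are also modules of $G\sm\nb[v]$, so $G[M]$ is connected. Since $G$ is prime, some vertex $u$ distinguishes $M$, and necessarily $u\in\nb(v)$. Let $A=M\cap\nb(u)$, so $\es\ne A\ne M$.

We first show that $A$ contains two leaves of $Q$. Take a shortest path $p_0,p_1,\dots,p_{k+1}$ from $v$ to $Q$ in $G[M\cup\{u,v\}]$. Then $p_0=v$, $p_1=u$, $k\ge1$, and $p_0,\dots,p_{k-1}$ have no neighbours in $Q$. Suppose that $p_k$ is nonadjacent to two leaves $q,q'$. If it is adjacent to $c$, then $(c;q,q',p_kp_{k-1})$ is a fork. If not, it is adjacent to the third leaf $q''$, and $(c;q,q',q''p_k)$ is a fork. So $p_k$ is adjacent to two leaves $q_1,q_2$. Now $k=1$, as otherwise $(p_k;q_1,q_2,p_{k-1}p_{k-2})$ is a fork. Thus $q_1,q_2\in A$.

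Let $X$ be the vertex set of the component of the complement of $G[A]$ which contains $q_1$ and $q_2$. Every vertex of $A\sm X$ is adjacent to all of $X$. If $y\in M\sm A$ distinguished $X$, there would be nonadjacent $x,x'\in X$ with $y$ adjacent to $x$ but not to $x'$, and $(u;v,x',xy)$ would be a fork. So $X$ is a module of $G[M]$, and hence of $G\sm\nb[v]$. It contains two vertices of the prime graph $P$, so it contains all of $P$. Since $X\subseteq A\subsetneq M$, this contradicts the choice of $M$.
\end{proof}

\subsection{Estimating $W(G)$ by recursion}\label{sec:recursion}

It is convenient to work with $W^*(G)=W(G)-1$, the total weight of the nonempty independent sets. If $M$ is a nontrivial module, let $G/M$ be obtained by deleting all but one vertex of $M$, and giving that vertex the weight $W^*(G[M])$. All nonempty subsets of $M$ have the same neighbours outside $M$, so
\begin{equation}\label{eq:contract}
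W^*(G)=W^*(G/M).
\end{equation}
Also, if $V=\{v_1,\dots,v_n\}$, classifying independent sets by their first vertex gives
\begin{equation}\label{eq:branch}
W^*(G)=\sum_{i=1}^nw(v_i)\,W(G_i),\qquad\text{where }G_i=G\bigl[\{v_{i+1},\dots,v_n\}\sm\nb(v_i)\bigr].
\end{equation}
For a (fork,\,odd hole)-free graph $G$ we estimate $W^*(G)$ as follows, the case $n\le1$ being trivial.
\begin{enumerate}
\item If $G$ has a nontrivial module $M$, estimate $W^*(G[M])$ recursively. Use the result as the new weight in $G/M$, and estimate $W^*(G/M)$ recursively.
\item If $G$ is prime, use~\eqref{eq:branch}. If $G$ is claw-free, estimate each $W(G_i)$ by Corollary~\ref{cor:claw}. Otherwise estimate each $W(G_i)=1+W^*(G_i)$ recursively.
\end{enumerate}

Apart from their weights, all the graphs which arise are induced subgraphs of $G$. In rule~1,
\begin{equation}\label{eq:sizes}
\bigl(|M|-1\bigr)+\bigl(|V(G/M)|-1\bigr)=n-1,
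\end{equation}
so repeated use of this rule leads to at most $n$ prime graphs. Each of these gives at most $n$ graphs $G_i$, and each $G_i$ leads in turn to at most $n$ prime graphs. By Lemma~\ref{lem:fork} these last graphs are claw-free, so the recursion stops there. Thus Corollary~\ref{cor:claw} is used at most $n^4$ times.

\subsubsection{Error analysis}

Suppose that Corollary~\ref{cor:claw} supplies $\delta$-estimates, and that we round each sum~\eqref{eq:branch} within a factor $e^{\pm\delta}$. We show by induction that the output for a graph with $n\ge1$ vertices is a $2(n-1)\delta$-estimate. The polynomial $W^*$ has non-negative coefficients, and degree at most one in each weight. So the errors of the two calls in rule~1 add, and the bound follows from \eqref{eq:contract} and~\eqref{eq:sizes}. In rule~2, the error is at most $\max\{\delta,2(n-2)\delta\}+\delta\le2(n-1)\delta$. Hence $\delta=\eps/(2n)$ gives an $\eps$-estimate of $W^*(G)$, and adding $1$ gives an $\eps$-estimate of $W(G)$.

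Each vertex in the recursion represents a set $X$ of vertices of the input graph. By the same induction, its weight is a $2(|X|-1)\delta$-estimate of $W^*(G[X])$, which lies in $[1/R,R]$. So the weights have polynomial bit size, and we have an FPRAS for $W(G)$.

Nothing is lost in running time. The sizes of the blocks in Lemma~\ref{lem:matchings} sum to $O(n)$, so Corollary~\ref{cor:claw} uses $O(n)$ permanents of order $O(n)$, each to accuracy $\Omega(\eps/n)$. The rest takes $O(n^7)$ operations, even if nets are found by exhaustive search. As in~\cite{DJMV}, let us ignore bit sizes and charge $\tilde O(n^7+n^6\delta^{-2})$ for a $\delta$-estimate of a permanent~\cite{BSVV}, where $\tilde O$ hides logarithmic factors. Then we obtain $\tilde O(n^9\eps^{-2})$ in the claw-free case and $\tilde O(n^{15}\eps^{-2})$ in the fork-free case. The corresponding exponents in~\cite{DJMV} are $12$ and $17$.

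\subsection{Estimating $W_\alpha(G)$}

Finally, following~\cite{DJMV}, we scale the weights until the maximum independent sets dominate. Let $\lambda=5R^2/\eps$. By~\eqref{eq:R},
\[ W_\alpha(G)\ \le\ W(\lambda G)/\lambda^\alpha\ \le\ W_\alpha(G)+R/\lambda\ \le\ (1+\eps/5)\,W_\alpha(G). \]
So, if $\widehat W$ is an $(\eps/2)$-estimate of $W(\lambda G)$, then $\widehat W/\lambda^\alpha$ is an $\eps$-estimate of $W_\alpha(G)$. We need not know $\alpha$ in advance. We have $\lambda^\alpha/(2R)\le\widehat W\le2R\lambda^\alpha$ and $\lambda>4R^2$, so $\alpha$ is the integer nearest to $\log_\lambda\widehat W$. Together with Sections~\ref{sec:Wk} and~\ref{sec:recursion}, this proves Theorem~\ref{thm:main}.\qed

\end{document}
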